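\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,parskip,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\w}{\omega}
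\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\D}[1]{^{\mathrm{D}#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}

\title{Automorphic equivalence within gapped phases\\ without differentiability of the ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Automorphic equivalence under a bulk gap has so far been proved only for differentiable paths of ground states. We determine when this hypothesis can be dropped, for lattice fermion and spin systems with super-polynomially decaying interactions. A weak$^*$-continuous path of gapped ground states is transported by the spectral flow if and only if, for some $\beta<1$ and infinitely many $R$, it contains at most $\exp(R^\beta)$ states that are pairwise almost orthogonal on the box of radius $R$. In one dimension this always holds. In every higher dimension the exponent is sharp, and there is an analytic path of Hamiltonians with unique, uniformly gapped ground states that joins two different phases.
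\end{abstract}

\section{Introduction}

The spectral flow, or quasi-adiabatic evolution, of Hastings and Wen \cite{HW} is the basic tool for comparing gapped ground states. Bachmann, Michalakis, Nachtergaele and Sims \cite{BMNS} showed that it consists of quasi-local automorphisms and transports ground states along a smooth path of Hamiltonians with uniform finite-volume gaps. Moon and Ogata \cite{MO} proved that, for finite-range spin systems, a gap in the bulk suffices. Becker, Teufel and Wesle \cite{BTW} extended this to lattice fermions and to super-polynomially decaying interactions.

Both bulk theorems assume that the ground state $\w_s$ is differentiable in $s$, with a bound on the derivative. On normalized observables in a box of radius $R$, the bound is $C\e^{R^\beta}$ with $\beta<1$ in \cite{MO} and a power of $R$ in \cite{BTW}. This hypothesis is hard to verify without knowing the conclusion. Applications inherit it, for example the stability of indices of symmetry protected phases in \cite{MO} and the infinite-volume truncation bound in \cite{Li}. One would like to replace it by weak$^*$ continuity, which is necessary, and which is automatic if each Hamiltonian has only one ground state. We show that this is possible on $\Z$ and impossible on $\Z^d$ for $d\ge2$, and we find the condition that is needed instead.

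Let us describe the results. Let $(H_s)$ be a $C^1$ path of super-polynomially decaying interactions with spectral flow $\alpha_{s,t}$, and let $(\w_s)$ be a weak$^*$-continuous path of locally unique gapped ground states with a uniform gap. Our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:transport}
\w_t=\w_s\circ\alpha_{s,t}\qquad\text{for all }s,t
\end{equation}
holds if and only if the number of states on the path that can be told apart almost perfectly on the box of radius $R$ is at most $\e^{R^\beta}$, for some $\beta<1$ and infinitely many $R$. This condition concerns only the set of states, not the way it is parametrized. It follows from each of the two earlier hypotheses, and also from H\"older continuity of any order with a stretched exponential constant. In particular, the restriction to polynomial bounds in \cite{BTW} disappears.

For $d=1$ the condition always holds (Theorem~\ref{thm:1d}). Thus for a chain with unique gapped ground states, \eqref{eq:transport} requires no further assumption. We also find that a chain has only finitely many ground states with a given gap. As in \cite{BTW}, a Goldstone theorem follows. It now covers all continuous symmetries of a chain, and in any dimension those whose generator grows at most like a stretched exponential (Corollary~\ref{cor:goldstone}).

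For $d\geq2$ the value $\beta=1$ is not admissible, even for a constant, translation-invariant interaction of finite range (Theorem~\ref{thm:finite}). Uniqueness of the ground state does not help either. Theorem~\ref{thm:unique} gives an analytic path of exponentially decaying interactions with unique, uniformly gapped ground states. It starts at a product state and ends at a state that no locally generated automorphism can produce from it. So a bulk gap along a path does not by itself preserve the phase.

\begin{remark}
The proof of Theorem~\ref{thm:main} rests on the fact that eigenvectors with different eigenvalues are orthogonal. A suitable time average $A\D{}$ of an observable $A$ has every gapped ground state $\w$ as an eigenstate, with eigenvalue $\w(A)$ \cite[Lemma 3.1]{MO}. Since $A\D{}$ is almost local, two gapped ground states that differ slightly on a box are almost orthogonal on a slightly larger box. On a connected set of states this doubles the number of distinguishable states with each enlargement. That number is therefore either one or almost exponential in the radius. This argument replaces the differentiation of approximate units in \cite{MO,BTW}.
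\end{remark}

\begin{remark}
The proof for $d=1$ adapts the approximate ground state projectors of \cite{ALV,AKLV} and the block truncation of \cite{KS}. See \cite{Abr} for degenerate ground spaces and \cite{LYZZ} for an area law in infinite volume. The new point is to treat ground states in inequivalent representations simultaneously. De Roeck, Fraas and Carvalho \cite{DFC} proved that pure gapped ground states of finite-range spin chains are short-range entangled. That result concerns a single state, not transport along a given path.

The counterexamples use degrees of freedom that rotate at speeds growing exponentially in space. Effective field theory predicts that exponentially modulated symmetries can be broken without Goldstone modes, see \cite{CZL} and the references there. Theorem~\ref{thm:finite} is a rigorous instance. Theorem~\ref{thm:unique} also uses Berg's device of two opposite shifts \cite{Berg}, a construction in the spirit of \cite{Bla}, and the toric code \cite{Kit}.
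\end{remark}

Section~\ref{sec:setup} fixes the notation and quotes the estimates that we use. Section~\ref{sec:results} states the results and reduces them to the work of the later sections. Section~\ref{sec:transport} proves the parallel transport condition, Section~\ref{sec:1d} treats chains, and Section~\ref{sec:examples} contains the counterexamples. Two technical lemmas are proved in the appendix.

\section{Mathematical Setup}\label{sec:setup}

We use the framework of \cite{BTW}. Let $\mA$ be the CAR algebra over $\ell^2(\Z^d,\C^n)$, let $\mA_M$ be the subalgebra belonging to $M\subseteq\Z^d$, and let $\mA_0$ be the union of the $\mA_M$ with $M$ finite. For finite $M$, the algebra $\mA_M$ is a full matrix algebra, generated by $2n|M|$ anticommuting self-adjoint unitaries, the Majorana operators. Even elements of $\mA_M$ commute with $\mA_{\Z^d\setminus M}$. All proofs also apply to spin systems, with clock and shift matrices in place of Majorana operators.

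Let $\E_M$ be the trace-preserving conditional expectation onto $\mA_M$, and let $B_k(x)$ be the ball of radius $k$ around $x$ in the maximum norm. We abbreviate $B_k=B_k(0)$ and $\E_k=\E_{B_k}$. The algebra $\mA_\infty$ consists of all $A\in\mA$ for which the norms
\[
\norm{A}_{\nu,x}=\norm A+\sup_{k\in\N_0}\,(1+k)^\nu\norm{A-\E_{B_k(x)}A},\qquad \nu\in\N_0,\ x\in\Z^d,
\]
are finite. An interaction $\Phi$ assigns an even self-adjoint $\Phi(M)\in\mA_M$ to each finite $M$. It belongs to $\mP_\infty$ if
\[
\norm\Phi_\nu=\sup_x\sum_{M\ni x}(1+\operatorname{diam}M)^\nu\norm{\Phi(M)}<\infty\qquad\text{for all }\nu\in\N_0 .
\]
For an interval $I$, a family $(\Phi_s)_{s\in I}$ belongs to $\mP^{(k)}_{\infty,I}$ if each term is $C^k$ in $s$ and the derivatives of orders $0,\dots,k$ are bounded in each norm $\norm\cdot_\nu$, uniformly on $I$. The Liouvillian $\mL_\Phi$ is the closure of $A\mapsto\sum_M[\Phi(M),A]$ on $\mA_0$.

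\begin{definition}
A state $\w$ is a \emph{ground state} of $\Phi$ if $\w(A^*\mL_\Phi A)\ge0$ on the domain of $\mL_\Phi$. It is a \emph{(locally unique) gapped ground state} with gap $g>0$ if on this domain, or equivalently on $\mA_0$,
\begin{equation}\label{eq:gap}
\w(A^*\mL_\Phi A)\ge g\,\big(\w(A^*A)-|\w(A)|^2\big).
\end{equation}
\end{definition}

In the GNS representation $(\mH,\pi,\Omega)$ of a gapped ground state, the dynamics is implemented by a self-adjoint $G$ with $G\Omega=0$ and $G\ge g$ on $\Omega^\perp$.

Automorphisms $(\alpha_{u,v})_{u,v\in I}$ with $\alpha_{t,u}\alpha_{u,v}=\alpha_{t,v}$ form a \emph{cocycle}. It is \emph{locally generated}, with generator $(\Phi_v)\in\mP^{(0)}_{\infty,I}$, if $\partial_v\alpha_{u,v}A=\alpha_{u,v}\,\ii\mL_{\Phi_v}A$ for $A\in\mA_0$.

Given $g>0$, fix as in \cite{BMNS} an even, rapidly decaying $w\ge0$ with integral one whose Fourier transform is supported in $[-g,g]$. Let $W$ be the odd function with $W(t)=\int_t^\infty w$ for $t>0$. For $(H_s)\in\mP^{(1)}_{\infty,I}$ put
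\[
\tau^s_t=\e^{\ii t\mL_{H_s}},\qquad A\D s=\int_\R\dd t\,w(t)\,\tau^s_tA .
\]

\begin{proposition}[{\cite[Lemmas 2.7, 2.10, 4.3, B.6, B.7]{BTW}}]\label{prop:quoted}
Let $A\in\mA_\infty$.
\begin{enumerate}
\item[(1)] For $\Phi\in\mP_\infty$ the sum $\sum_M[\Phi(M),A]$ converges absolutely to $\mL_\Phi A$, and $\norm{\mL_\Phi A}\le c\norm\Phi_{d+1}\norm A_{d+3,0}$.
\item[(2)] Each $(\Phi_v)\in\mP^{(0)}_{\infty,I}$ generates a unique cocycle, and $\norm{\alpha_{u,v}A}_{\nu,x}\le b_\nu(|u-v|)\norm A_{\nu,x}$. The function $b_\nu$ is increasing, is polynomially bounded, and depends on the generator only through a bound on $\sup_v\norm{\Phi_v}_{4\nu+9d+4}$.
\item[(3)] For $(H_s)\in\mP^{(1)}_{\infty,I}$ the map $s\mapsto A\D s$ is differentiable in norm, with derivative
\[
V_s(A)=\ii\int_\R\dd t\,w(t)\int_0^t\dd u\,\tau^s_{t-u}\,\mL_{H_s'}\,\tau^s_uA .
\]
\item[(4)] For $(H_s)\in\mP^{(1)}_{\infty,I}$ there is a family $K_s=-\mI_s(H'_s)$ in $\mP^{(0)}_{\infty,I}$ with
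\[
\mL_{K_s}A=-\int_\R\dd t\,W(t)\,\tau^s_t\,\mL_{H'_s}\,\tau^s_{-t}A .
\]
\end{enumerate}
\end{proposition}

In \cite{BTW}, items (3) and (4) are stated under the standing assumptions of that paper. They involve only $(H_s)$ and $w$, and their proofs do not use the states. By (1), the differential equation of a cocycle extends from $\mA_0$ to $\mA_\infty$. The cocycle generated by $(K_s)$ is the \emph{spectral flow}, and from now on $\alpha$ denotes it.

If $\w$ is a ground state of $H_s$ with gap $g$, the spectral theorem gives
\begin{equation}\label{eq:eigen}
\pi(A\D s)\,\Omega=\w(A)\,\Omega\qquad\text{for all }A\in\mA .
\end{equation}
For two states we write $\delta_R(\w,\w')\in[0,2]$ for the norm of the restriction of $\w-\w'$ to $\mA_{B_R}$. This is nondecreasing in $R$. We call the states \emph{almost orthogonal on $B_R$} if $\delta_R(\w,\w')>2-1/R$.

\section{Main Results}\label{sec:results}

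We consider interactions $(H_s)_{s\in I}$ and states $(\w_s)_{s\in I}$ with the following properties.
\begin{enumerate}
\item[(i)] $(H_s)\in\mP^{(1)}_{\infty,I}$.
\item[(ii)] There is $g>0$ such that each $\w_s$ is a gapped ground state of $H_s$ with gap $g$.
\item[(iii)] The function $s\mapsto\w_s(A)$ is continuous for every $A\in\mA$.
\end{enumerate}

\begin{definition}
If (i)--(iii) hold, we speak of a \emph{continuous path of gapped systems}. For $J\subseteq I$, let $N(J,R)$ be the largest number of states $\w_s$, $s\in J$, that are pairwise almost orthogonal on $B_R$.
\end{definition}

\begin{theorem}\label{thm:main}
For a continuous path of gapped systems the following are equivalent.
\begin{enumerate}
\item[(a)] $\w_t=\w_s\circ\alpha_{s,t}$ for all $s,t\in I$, where $\alpha$ is the spectral flow.
\item[(b)] The same holds with some locally generated cocycle in place of $\alpha$.
\item[(c)] There are $C,\nu$ such that for all $A\in\mA_\infty$ the function $s\mapsto\w_s(A)$ is differentiable, with $|\partial_s\w_s(A)|\le C\norm A_{\nu,0}$.
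\item[(d)] For every compact interval $J\subseteq I$ there is $\beta\in(0,1)$ such that $N(J,R)\le\e^{R^\beta}$ for infinitely many $R\in\N$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{BTW} is the implication (c)$\Rightarrow$(a). We do not use it.

\begin{proof}
Clearly (a) implies (b). If (b) holds with generator $(\Phi_s)$, then $\partial_s\w_s(A)=\w_s(\ii\mL_{\Phi_s}A)$, and (c) follows from Proposition~\ref{prop:quoted}(1). For $A\in\mA_{B_R}$ we have $\norm A_{\nu,0}\le3R^\nu\norm A$. So (c) gives $\delta_R(\w_s,\w_t)\le3CR^\nu|s-t|$ and $N(J,R)=O(R^\nu)$, which implies (d).

Assume (d). Let $s<t$ and $A\in\mA_\infty$, and consider the continuous function $f(u)=\w_u(\alpha_{u,t}A)$ on $[s,t]$. Fix $u<t$ and put $B=\alpha_{u,t}A\in\mA_\infty$. In norm, $\alpha_{u,u+h}B=B+\ii h\mL_{K_u}B+o(h)$. Applying $\alpha_{u+h,u}$ gives $\alpha_{u+h,t}A=B-\ii h\mL_{K_u}B+o(h)$. Hence, by (iii),
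\[
f(u+h)-f(u)=\w_{u+h}(B)-\w_u(B)-h\,\w_u(\ii\mL_{K_u}B)+o(h).
\]
By Proposition~\ref{prop:transport} below, the right side is $o(h)$ along some sequence $h\downarrow0$. For $\eps>0$, the largest $u$ with $|f(u)-f(s)|\le\eps(u-s)$ must therefore be $t$. So $f(s)=f(t)$, and $\w_s\circ\alpha_{s,t}=\w_t$ by density. The case $s>t$ follows by inverting $\alpha_{t,s}$.
\end{proof}

\begin{corollary}\label{cor:holder}
Assume (i) and (ii). If there are $C,\kappa>0$ and $\beta\in(0,1)$ with
\[
\delta_R(\w_s,\w_t)\le C\,\e^{R^\beta}|s-t|^\kappa\qquad\text{for all }R\in\N,\ s,t\in I,
\]
then $\w_t=\w_s\circ\alpha_{s,t}$ for all $s,t\in I$.
\end{corollary}
\begin{proof}
The bound implies (iii) and $N(J,R)=O(\e^{R^\beta/\kappa})$.
\end{proof}

Assumption 1.2(vii) of \cite{MO} implies this bound with $\kappa=1$. In one dimension no such condition is needed.

\begin{theorem}\label{thm:1d}
Let $d=1$.
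\begin{enumerate}
\item[(a)] Every continuous path of gapped systems satisfies $\w_t=\w_s\circ\alpha_{s,t}$ for all $s,t\in I$.
\item[(b)] The same holds under (i) and (ii) alone if $\w_s$ is the only ground state of $H_s$ for each $s$.
\item[(c)] The number of gapped ground states with gap $g$ of an interaction $H\in\mP_\infty$ is bounded in terms of $n$, $g$ and $\norm H_6$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use Proposition~\ref{prop:1d}, with its constants $N_0$ and $c_0$. We have $\norm{H_s-H_t}_0\le C|s-t|$. So for large $R$, a compact $J$ is a union of $O(R)$ intervals, each containing fewer than $N_0$ states that are pairwise almost orthogonal on $B_R$. Hence $N(J,R)=O(R)$, and Theorem~\ref{thm:main} gives (a).

For (b), note that $\mL_{H_t}A\to\mL_{H_s}A$ as $t\to s$ for $A\in\mA_0$. Every weak$^*$ limit point of $\w_t$ is thus a ground state of $H_s$, and so it equals $\w_s$. By compactness, (iii) holds.

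For (c), apply Lemma~\ref{lem:rigid} with $s=t$ and let $\ell\to\infty$. It shows that $\delta_R(\w,\w')\to2$ for any two distinct gapped ground states of $H$. By Proposition~\ref{prop:1d} there are fewer than $N_0$ of them.
\end{proof}

\begin{corollary}\label{cor:goldstone}
Let $H\in\mP_\infty$, and let $(\gamma_s)_{s\in\R}$ be a strongly continuous group of automorphisms commuting with the dynamics of $H$. Suppose that $d=1$, or that there are $C>0$ and $\beta\in(0,1)$ with $\norm{\gamma_sA-A}\le C\e^{R^\beta}|s|\norm A$ for all $R$, $s$ and $A\in\mA_{B_R}$. Then every gapped ground state $\w$ of $H$ is invariant under $\gamma$.
\end{corollary}
\begin{proof}
The states $\w\circ\gamma_s$ and the constant family $H_s=H$ form a continuous path of gapped systems, and its spectral flow is trivial. Apply Theorem~\ref{thm:1d} or Corollary~\ref{cor:holder}.
\end{proof}

The next two theorems, proved in Section~\ref{sec:examples}, show that these results are sharp.

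\begin{theorem}\label{thm:finite}
Let $d\ge2$ and $n\ge2$. There are a translation-invariant finite-range interaction $H$, a gapped ground state $\w$ of $H$, and a group $(\gamma_s)_{s\in\R}$ of on-site symmetries of $H$, such that $\norm{\gamma_sA-A}\le\e^{CR}|s|\norm A$ for $A\in\mA_{B_R}$, $R\geq1$, but $\w$ is not invariant.
\end{theorem}

So $\beta=1$ cannot be allowed in Corollaries~\ref{cor:holder} and~\ref{cor:goldstone}, and a bound $\e^{CR}$ does not suffice in Theorem~\ref{thm:main}(d).

\begin{theorem}\label{thm:unique}
Let $d\ge2$ and let $n$ be large enough. There are exponentially decaying interactions $H^{(0)},H^{(1)},H^{(2)}$ such that
\[
H_s=H^{(0)}+\cos(2\pi s)\,H^{(1)}+\sin(2\pi s)\,H^{(2)},\qquad s\in\R,
\]
has the following properties.
\begin{enumerate}
\item[(a)] Each $H_s$ has exactly one ground state $\w_s$, and it is gapped with a gap independent of $s$.
\item[(b)] The function $s\mapsto\w_s(A)$ is smooth for $A\in\mA_0$, and $\delta_R(\w_s,\w_t)\le\e^{CR}|s-t|$ for $R\geq1$.
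\item[(c)] For some $s_1$, the state $\w_{s_1}$ is a pure product state, and $\w_0\ne\w_{s_1}\circ\tau$ for every automorphism $\tau$ that belongs to a locally generated cocycle.
\end{enumerate}
\end{theorem}

\begin{remark}
The interactions in Theorem~\ref{thm:unique} are neither of finite range nor translation invariant. The Hamiltonian in Theorem~\ref{thm:finite} has many ground states, and those on the path are not all translation invariant. We do not know whether condition (d) is automatic in $d\ge2$ for translation-invariant states, or for unique ground states of finite-range interactions.
\end{remark}

\section{The Parallel Transport Condition}\label{sec:transport}

Without differentiability, we can at first expect the parallel transport equation to hold only along a sequence of increments. We state it in this form, derive it from two lemmas, and then prove the lemmas.

\begin{proposition}\label{prop:transport}
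Let a continuous path of gapped systems satisfy condition (d) of Theorem~\ref{thm:main}, and let $s\in I$ with $s<\sup I$. There is a sequence $h_k\downarrow0$ such that for all $A\in\mA_\infty$
\[
\frac{\w_{s+h_k}(A)-\w_s(A)}{h_k}\longrightarrow\w_s(\ii\mL_{K_s}A).
\]
\end{proposition}

Let $\w,\w'$ be states with density matrices $\rho,\rho'$ on $\mA_{B_r}$, so that $\delta_r=\delta_r(\w,\w')=\norm{\rho-\rho'}_1$. Define
\[
\langle X\rangle_r=\tr\big(\rho^{1/2}\,\E_r(X)\,\rho'^{1/2}\big),\qquad F_r=\langle1\rangle_r\in[0,1].
\]
The Powers--St\o rmer inequality \cite{PS} and the Cauchy--Schwarz inequality give
\[
\norm{\rho^{1/2}-\rho'^{1/2}}_2^2\le\norm{\rho-\rho'}_1\le\norm{\rho^{1/2}-\rho'^{1/2}}_2\,\norm{\rho^{1/2}+\rho'^{1/2}}_2 .
\]
Consequently
\begin{equation}\label{eq:PS}
2-2F_r\le\delta_r\le2\sqrt{1-F_r^2},\qquad|\langle X\rangle_r|\le\norm X,\qquad|\langle X\rangle_r-\w(\E_rX)|\le\delta_r^{1/2}\norm X .
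\end{equation}

\begin{lemma}\label{lem:rigid}
Assume (i). Let $\w$ and $\w'$ be gapped ground states of $H_s$ and $H_t$, both with gap $g$. For $A\in\mA$,
\begin{equation}\label{eq:overlap}
\big|F_r\,(\w'(A)-\w(A))-\langle A\D t-A\D s\rangle_r\big|\le\norm{(1-\E_r)A\D s}+\norm{(1-\E_r)A\D t}.
\end{equation}
For each $\nu$ there is $C_\nu$, independent of $s,t,\w,\w'$, such that for all $r,\ell\in\N$
\begin{equation}\label{eq:rigid}
\big(2-\delta_{r+\ell}(\w,\w')\big)\,\delta_r(\w,\w')\le C_\nu\,r^{d+3}\big(\ell^{-\nu}+|s-t|\big).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:count}
Consider a continuous path of gapped systems, a compact interval $J\subseteq I$ and $\beta\in(0,1)$. There is $C$ such that for every sufficiently large $R$ with $N(J,R)\le\e^{R^\beta}$,
\[
\delta_{\lfloor R/3\rfloor}(\w_s,\w_t)\le C/R\qquad\text{whenever }s,t\in J,\ |s-t|\le R^{-(d+5)} .
\]
\end{lemma}

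\begin{proof}[Proof of Proposition~\ref{prop:transport}]
Apply (d) to a compact interval $J$ of positive length with left endpoint $s$. This gives radii $R_k\to\infty$. Put $h_k=R_k^{-(d+5)}$ and $r_k=\lfloor R_k/3\rfloor$. We use \eqref{eq:overlap} with $\w=\w_s$, $\w'=\w_{s+h_k}$ and $r=r_k$.

By Proposition~\ref{prop:quoted}(2), $\sup_u\norm{A\D u}_{d+6,0}<\infty$, so the right side of \eqref{eq:overlap} is $o(h_k)$. By Proposition~\ref{prop:quoted}(3), $A\D{(s+h_k)}-A\D s=h_kV_s(A)+o(h_k)$. By Lemma~\ref{lem:count}, $\delta_{r_k}\to0$. Hence \eqref{eq:PS} gives $F_{r_k}\to1$ and $\langle V_s(A)\rangle_{r_k}\to\w_s(V_s(A))$. The difference quotients therefore converge to $\w_s(V_s(A))$.

Finally, $\w_s$ is invariant under $\tau^s$ and $W$ is odd. Fubini's theorem and Proposition~\ref{prop:quoted}(4) give
\[
\w_s(V_s(A))=\ii\int_\R\dd u\,W(u)\,\w_s\big(\tau^s_{-u}\,\mL_{H_s'}\,\tau_u^sA\big)=\w_s(\ii\mL_{K_s}A).\qedhere
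\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Let $X=A\D t-\w'(A)$. By \eqref{eq:eigen}, $X$ annihilates the GNS vector $\Omega'$ of $\w'$. Thus
\[
|\langle X\rangle_r|\le\norm{\E_r(X)\rho'^{1/2}}_2=\norm{\pi'(\E_rX)\Omega'}\le\norm{(1-\E_r)A\D t}.
\]
For $Y=A\D s-\w(A)$, the adjoint $Y^*$ annihilates $\Omega$, and in the same way $|\langle Y\rangle_r|\le\norm{\rho^{1/2}\E_r(Y)}_2\le\norm{(1-\E_r)A\D s}$. Subtracting gives \eqref{eq:overlap}.

Now let $A\in\mA_{B_r}$ with $\norm A\le1$, and apply \eqref{eq:overlap} at radius $r+\ell$. By Lemma~\ref{lem:tails}, its right side is at most $C_\nu r^d\ell^{-\nu}$. By Proposition~\ref{prop:quoted}(1)--(3), $\norm{V_u(A)}\le C\norm A_{d+3,0}\le3Cr^{d+3}$, so $\norm{A\D t-A\D s}\le3Cr^{d+3}|s-t|$. Since $2F_{r+\ell}\ge2-\delta_{r+\ell}$, taking the supremum over $A$ gives \eqref{eq:rigid}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
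Let $J'\subseteq J$ be an interval of length at most $R^{-(d+5)}$, and write $\delta_r(s,t)=\delta_r(\w_s,\w_t)$. Put $\ell=\lceil R^{(1-\beta)/2}\rceil$ and use \eqref{eq:rigid} with $\nu\ge2(d+5)/(1-\beta)$. For $s,t\in J'$ and $1\le r\le R-\ell$ we obtain
\begin{equation}\label{eq:dichotomy}
\delta_{r+\ell}(s,t)\le2-1/R\quad\Longrightarrow\quad\delta_r(s,t)\le C/R .
\end{equation}
We may assume that $R\geq2$ and $C/R<1/2$. Let $M(r)$ be the largest number of points of $J'$ whose pairwise distances $\delta_r$ exceed $2-1/R$. Then $M(r)\le M(R)\le\e^{R^\beta}$ for $r\le R$.

Suppose that $M=M(r)\ge2$, and let $s_1,\dots,s_M$ be such points. By (iii), the function $\delta_r(s_i,\cdot)$ is continuous on $J'$. It takes the value $0$ and a value above $3/2$, so there is $s_i'\in J'$ with $\delta_r(s_i,s_i')=1/2$. By the triangle inequality, the $2M$ points $s_i,s_i'$ have pairwise distances $\delta_r\ge1/2$. By \eqref{eq:dichotomy}, their pairwise distances $\delta_{r+\ell}$ exceed $2-1/R$. Thus $M(r+\ell)\ge2M(r)$.

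Put $r_0=\lceil R/2\rceil$. If $M(r_0)\ge2$, iteration gives $M(R)\ge2^{\lfloor(R-r_0)/\ell\rfloor}$. The exponent is of order $R^{(1+\beta)/2}$, which contradicts $M(R)\le\e^{R^\beta}$ for large $R$. So $M(r_0)=1$, and \eqref{eq:dichotomy} gives $\delta_{r_0-\ell}\le C/R$ on $J'$. For large $R$ we have $r_0-\ell\ge R/3$.
\end{proof}

\section{Gapped Ground States in One Dimension}\label{sec:1d}

In this section $d=1$. We show that among sufficiently many gapped ground states, two always overlap on $B_R$, however large $R$ is.

\begin{proposition}\label{prop:1d}
For $g,L>0$ there are $N_0,R_0\in\N$ and $c_0>0$, depending only on $g,L,n$, with the following property. Let $R\ge R_0$, and let $H,H^1,\dots,H^{N_0}\in\mP_\infty$ satisfy $\norm H_6\le L$ and $\norm{H^i-H}_0\le c_0/R$. Let $\w_i$ be a gapped ground state of $H^i$ with gap $g$. Then $\delta_R(\w_i,\w_j)\le2-c_0$ for some $i\ne j$.
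\end{proposition}

Write $\mA_{B_R}=\mB(\mH_R)$. The GNS space of $\w_i$ factorizes as $\mH_R\otimes\mH_i'$, with cyclic vector $\Omega_i$. The proof uses approximate projections whose parts inside $B_R$ lie in one small space, the same for all $i$.

\begin{lemma}\label{lem:agsp}
There are $D,R_0\in\N$ and $c_1,\Delta>0$, depending only on $g,L,n$, with $D^3\Delta^2\le10^{-4}$ and the following property. For $R\ge R_0$ and $\norm H_6\le L$ there is a subspace $\mV\subseteq\mA_{B_R}$ of dimension at most $D$ such that, whenever $\norm{H^i-H}_0\le c_1/R$ and $\w_i$ is as above, there are a unit vector $\tilde\Omega_i$ and a self-adjoint $\Xi_i\in\mV\otimes\mB(\mH_i')$ with
\[
\norm{\tilde\Omega_i-\Omega_i}\le\tfrac1{10},\qquad\Xi_i\tilde\Omega_i=\tilde\Omega_i,\qquad\norm{\Xi_i|_{\tilde\Omega_i^\perp}}\le\Delta .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:1d}]
Put $N_0=8D$ and $c_0=\min(c_1,N_0^{-2})$. Let $\rho_i$ and $\tilde\rho_i$ be the density matrices of $\Omega_i$ and $\tilde\Omega_i$ on $\mH_R$. For a unit vector $\phi\in\mH_R$, let $\Pi_\phi$ be the projection onto $\mV\phi$, which has rank at most $D$, and put $x_i=\langle\phi,\tilde\rho_i\phi\rangle$.

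There is a unit vector $\chi\in\mH_i'$ with $\langle\tilde\Omega_i,\phi\otimes\chi\rangle=\sqrt{x_i}$. The vector $\Xi_i(\phi\otimes\chi)$ lies in the range of $\Pi_\phi\otimes1$. It equals $\sqrt{x_i}\,\tilde\Omega_i$ plus an orthogonal vector of norm at most $\Delta$. Therefore
\begin{equation}\label{eq:viable}
\tr(\tilde\rho_i\Pi_\phi)\ge\frac{x_i}{x_i+\Delta^2}.
\end{equation}
First take for $\phi$ a unit eigenvector $\phi_i$ of $\tilde\rho_i$ with the largest eigenvalue $\lambda_i$. The left side of \eqref{eq:viable} is at most $D\lambda_i$, so $\lambda_i\ge1/D-\Delta^2\ge1/(2D)$.

Next, as in \cite{Bang}, choose signs that maximize the norm of $\psi=\sum_i\pm\phi_i$. Flipping one sign does not increase the norm, which gives $|\langle\phi_i,\psi\rangle|\ge1$ for every $i$. For $\phi=\psi/\norm\psi$ we get $x_i\ge\lambda_i/N_0^2\ge1/(128D^3)$. Then \eqref{eq:viable} gives $\tr(\tilde\rho_i\Pi_\phi)\ge0.9$, and hence $\tr(\rho_i\Pi_\phi)\ge1/2$ for all $i$. By Cauchy--Schwarz,
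\[
\sum_{i,j}\tr(\rho_i\rho_j)\ge\frac1D\Big(\sum_i\tr(\rho_i\Pi_\phi)\Big)^2\ge\frac{N_0^2}{4D}=2N_0 .
\]
The diagonal terms contribute at most $N_0$. So some pair $i\ne j$ has $\tr(\rho_i^{1/2}\rho_j^{1/2})\ge\tr(\rho_i\rho_j)\ge1/N_0$. By \eqref{eq:PS}, $\delta_R(\w_i,\w_j)\le2-N_0^{-2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:agsp}]
Let $k$ be a large integer, and put $m=k^4$, $p=k^8$, $R_0=k^5$, $c_1=1/k$ and $\Lambda_j=B_{R+jk}$. Constants depend only on $g,L,n$. We work in the GNS representation of $\w_i$, with Hamiltonian $G$, and omit $\pi$.

\emph{Step 1: truncation in space.} Put $h_{m+1}=G-\sum_{M\cap\Lambda_m\ne\emptyset}H^i(M)$. The sum converges in norm and has the same commutators with $\mA_{\Lambda_m}$ as $G$. So $h_{m+1}$ is semibounded and commutes with $\mA_{\Lambda_m}$.

In the sum we replace $H^i$ by $H$. Since $|\Lambda_m|\le5R$, the error is at most $5/k$. Then we drop each $M$ that meets both $\Lambda_{j-1}$ and the complement of $\Lambda_j$ for some $1\le j\le m+1$. For each $j$ this costs at most $2L\sum_{l>k}l^{-6}\le Lk^{-5}$, so the total is $O(1/k)$. We assign each remaining $M$ to the smallest $j\ge0$ with $M\subseteq\Lambda_{j+1}$, and let $h_j$ be the sum of the terms assigned to $j$. Then
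\[
h_0\in\mA_{\Lambda_1},\qquad h_j\in\mA_{\Lambda_{j+1}\setminus\Lambda_{j-1}},\quad\norm{h_j}\le4kL\quad(1\le j\le m).
\]
These operators are even and independent of $i$. Moreover $\sum_{j=0}^{m+1}h_j=G+O(1/k)$. So this sum has a simple ground state within $O(1/k)$ of $\Omega_i$, and a gap of at least $g-O(1/k)$.

\emph{Step 2: truncation in energy.} The operators $h_0$, $h_2+\dots+h_{m-1}$ and $h_{m+1}$ act on three different tensor factors. Shift each by a constant so that the infimum of its spectrum is zero, and call their sum $G_0$. Define $\tilde G_0$ by replacing the shifted $h_0$ and $h_{m+1}$ with $\min(h_0,k^3)$ and $\min(h_{m+1},k^3)$. Put $b=h_1+h_m$ and $v=8kL\ge\norm b$.

In the joint spectral representation, $G_0$ and $\tilde G_0$ are either equal or both at least $k^3$. So $Y=(G_0+2v)^{-1}$ and $\tilde Y=(\tilde G_0+2v)^{-1}$ differ by at most $k^{-3}$. Since $\norm{Yb},\norm{b\tilde Y}\le1/2$, the operator
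\[
(G_0+b+2v)^{-1}-(\tilde G_0+b+2v)^{-1}=(1+Yb)^{-1}(Y-\tilde Y)(1+b\tilde Y)^{-1}
\]
has norm at most $4k^{-3}$. The top eigenvalue of the first resolvent is simple, lies in $[1/(3v),1/v]$, and is separated from the rest of the spectrum by at least $ck^{-2}$. Passing to the second resolvent therefore moves the ground state by $O(1/k)$ and lowers the bound on the gap by $O(1/k)$. For large $k$, the operator $\tilde G=\tilde G_0+b$ thus has a simple ground state $\tilde\Omega_i$ within $1/10$ of $\Omega_i$, and a gap of at least $g/2$.

The spectrum of $\tilde G$ has width $O(k^5)$. A rescaled Chebyshev polynomial of degree $p$ in $\tilde G$ gives an operator $\Xi_i$ that fixes $\tilde\Omega_i$ and has norm at most
\[
\Delta=2\exp(-c\,p\,k^{-5/2})=2\exp(-c\,k^{11/2})
\]
on its orthogonal complement.

\emph{Step 3: the space $\mV$.} From now on $h_0$ and $h_{m+1}$ denote the truncated operators. Note that $h_0$ is still independent of $i$. With commuting variables $z_0,\dots,z_{m+1}$, the operator $\Xi_i$ is a linear combination of the coefficients of the polynomials $(\sum_jz_jh_j)^{p'}$, $p'\le p$.

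Consider the coefficient of a monomial $\prod_jz_j^{a_j}$, and pick $j\in\{1,\dots,m\}$ with $a=a_j\le p/m$. The coefficients of $X=\sum_{l<j}z_lh_l$ lie in $\mA_{\Lambda_j}$, and those of $\sum_{l>j}z_lh_l$ lie in its commutant. The operator $h_j$ is a combination of at most $2^{8nk}$ Majorana monomials. A Majorana operator outside $\Lambda_j$, multiplied by the parity operator of $\Lambda_j$, commutes with $\mA_{\Lambda_j}$. So $h_j=\sum_\mu v_\mu u_\mu$ with at most $2^{8nk}$ terms, where $v_\mu\in\mA_{\Lambda_j}$ and $u_\mu$ lies in the commutant.

Expanding the power, we see that our coefficient is a sum of products of two factors. The second factor commutes with $\mA_{\Lambda_j}$. The first is a coefficient of one of the polynomials
\[
X^{p_0}v_{\mu_1}X^{p_1}\cdots v_{\mu_a}X^{p_a},\qquad a\le p/m,\quad p_0+\dots+p_a\le p,
\]
in the variables $z_0,\dots,z_{j-1}$. These first factors do not depend on $i$. For each $j$ there are at most $(p+1)^{m+2+p/m}\,2^{8nkp/m}$ of them. Each has at most $4^{2nmk}$ matrix entries in $\mA_{B_R}$ with respect to the factorization $\mA_{\Lambda_j}\cong\mA_{B_R}\otimes M_{2^{2njk}}(\C)$.

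Let $\mV$ be the span of all these entries, for all $j$. Then $\Xi_i\in\mV\otimes\mB(\mH'_i)$, and $\dim\mV\le D$ for an integer $D=\exp(O(k^5))$. Hence $D^3\Delta^2\le10^{-4}$ for large $k$.
\end{proof}

\section{Counterexamples in Higher Dimensions}\label{sec:examples}

We construct spin systems and realize them with fermions as follows. The even products of the first $2n-1$ Majorana operators at a site span a copy of $M_{2^{n-1}}(\C)$, and its commutant at that site is the algebra of one fermionic mode. So each site carries $n-1$ qubits, represented by even operators, and one mode. We give the mode, and every qubit that we do not use, its number operator as Hamiltonian. These degrees of freedom decouple, are empty in every ground state, and have gap one. We ignore them from now on.

Let $e_1,e_2$ be the first two unit vectors, and order the sites lexicographically, comparing $x_2$ first. Given a product vector $\Omega$, let $Q_x$ project onto the orthogonal complement of its factor at $x$, and put $P_{>x}=\prod_{y>x}(1-Q_y)$. Sorting excitations by the last excited site gives
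\begin{equation}\label{eq:last}
\sum_xQ_xP_{>x}=1-\ket\Omega\bra\Omega .
\end{equation}

\subsection{A gapped state that breaks a continuous symmetry}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Take one qubit per site, with $k_x=\ket1\bra1_x$. Let $F_x=\{x+e_2+ie_1:0\le i\le3\}$, and label the basis vectors of these four qubits by the value $m\in\{0,\dots,15\}$ of $\sum_i2^ik_{x+e_2+ie_1}$. On $\{x\}\cup F_x$ define
\[
v_m=\frac{\ket{1,m}-\ket{0,m+1\bmod16}}{\sqrt2},\qquad b_x=\sum_{m=0}^{14}\ket{v_m}\bra{v_m},
\]
and let $H=\sum_xb_x$. Each projection $b_x$ commutes with the charge $\sum_y2^{y_1}k_y$. So the on-site group $\gamma_s$ generated by this charge is a symmetry, and it satisfies the stated bound.

Let $\w$ be the product state with all factors $(\ket0+\ket1)/\sqrt2$, and let $\Omega$ be its GNS vector. It is not invariant under $\gamma$, and $b_x\Omega=0$ for all $x$. For local $A$ and $\psi=A\Omega$ we thus have $\w(A^*\mL_HA)=\sum_x\norm{b_x\psi}^2=:E$.

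With the cyclic shift $S\ket m=\ket{m+1\bmod16}$ on $F_x$,
\[
b_x+\ket{v_{15}}\bra{v_{15}}=\tfrac12\big(1-\ket0\bra1\otimes S-\ket1\bra0\otimes S^*\big).
\]
The sites of $F_x$ come after $x$, and $S$ fixes the factor of $\Omega$ on $F_x$. Hence
\[
Q_xP_{>x}\psi=P_{>x}b_x\psi+P_{>x}\ket{v_{15}}\bra{v_{15}}\,\psi .
\]
Projecting $v_{15}$ onto the factor of $\Omega$ on $F_x$ leaves a vector of norm $1/4$. Also, $v_{15}$ is orthogonal to the factor of $\Omega$ on $\{x\}\cup F_x$. So the last term sees only those components of $\psi$ whose last excited site lies in $\{x\}\cup F_x$. With $a_x=\norm{Q_xP_{>x}\psi}$ this gives
\[
a_x\le\norm{b_x\psi}+\tfrac14\Big(\sum_{y\in\{x\}\cup F_x}a_y^2\Big)^{1/2}.
\]
Taking $\ell^2$ norms, $\norm a_2\le\sqrt E+\frac{\sqrt5}4\norm a_2$, so $E\ge\norm a_2^2/6$. By \eqref{eq:last}, $\norm a_2^2=\w(A^*A)-|\w(A)|^2$. This is \eqref{eq:gap} with $g=1/6$.
\end{proof}

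\subsection{Unique gapped ground states that change phase}

The system for Theorem~\ref{thm:unique} lives on the quadrant $\N_0^2\subset\Z^d$. Each site carries a clock $\C^{2q}$, where $q\ge32$ is a large power of two, and some sites carry two further qubits. In the ground state, the clocks in column $i$ will show the angle $q^is$. They will switch toric codes of unbounded size on and off.

\paragraph{The clocks.} Let $\T=\R/\Z$, let $|\theta|$ be the distance from $\theta$ to $0$, and put $z(\theta)=\e^{2\pi\ii\theta}$. We apply functions on $\T$ to unitaries through $z$. Let
\[
f_+(\theta)=q\theta,\qquad f_-(\theta)=\tfrac12-q\theta .
\]
Lemma~\ref{lem:pump} provides smooth families $p_\pm(\theta)$ of rank-one projections on $\C^{2q}$. For each $\eta\in\T$, the $2q$ projections $p_\sigma(\theta)$ with $f_\sigma(\theta)=\eta$ sum to the identity. Put
\begin{equation}\label{eq:Psi}
\Psi(\eta)=\sum_{(\theta,\sigma):\,f_\sigma(\theta)=\eta}z(\theta)\,p_\sigma(\theta),\qquad O(\eta)=\sum_{\theta:\,f_-(\theta)=\eta}p_-(\theta).
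\end{equation}
The lemma also gives $\sum_k|k|\norm{\hat\Psi_k}\le1/2$ for the Fourier coefficients. So $T\mapsto\Psi(T)=\sum_k\hat\Psi_k\otimes T^k$ maps unitaries to unitaries and contracts distances by the factor $1/2$.

Let $\Psi_x$ and $O_x$ denote these maps with the matrix factor acting on the clock at $x$. For any scalar $\zeta$ of modulus one, the limit
\[
T_x=\lim_{\ell\to\infty}\Psi_x\big(\Psi_{x+e_1}(\cdots\Psi_{x+(\ell-1)e_1}(\zeta)\cdots)\big)
\]
exists. The error at stage $\ell$ is at most $2^{1-\ell}$, uniformly in $\zeta$, and the limit does not depend on $\zeta$. The unitary $T_x$ acts on the clocks in $x+\N_0e_1$ and satisfies $T_x=\Psi_x(T_{x+e_1})$. Put $\mathsf O_x=O_x(T_{x+e_1})$.

A \emph{configuration} is a family $c=(\theta_x,\sigma_x)_{x\in\N_0^2}$ with $f_{\sigma_x}(\theta_x)=\theta_{x+e_1}$ for all $x$. Let $\xi_c$ be the product state of the clocks with factors $p_{\sigma_x}(\theta_x)$.

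\begin{lemma}\label{lem:masa}
The $T_x$ and $\mathsf O_x$ generate a commutative $C^*$-algebra $\mD$. Its characters correspond to the configurations, through $T_x\mapsto z(\theta_x)$ and $\mathsf O_x\mapsto1_{\{\sigma_x=-\}}$. The only state of the clocks that extends the character $c$ is $\xi_c$.
\end{lemma}
\begin{proof}
The operators $T_x$ and $\mathsf O_x$ are commuting matrix-valued functions of $T_{x+e_1}$. They also commute with any operator that commutes with $T_{x+e_1}$ and acts trivially at $x$. By induction on the distance, all generators in a row commute. Different rows have disjoint supports.

Choosing $\zeta=z(\theta_{x+\ell e_1})$ in the approximants shows that $\xi_c$ is an eigenstate of $T_x$ with eigenvalue $z(\theta_x)$. So it restricts to the stated character.

Conversely, suppose that a state restricts to a character, with $T_x\mapsto z(\theta_x)$. Its GNS vector is a joint eigenvector of $\mD$. On this vector, $T_x$ and $\mathsf O_x$ act as the matrices $\Psi(\theta_{x+e_1})$ and $O(\theta_{x+e_1})$ at $x$. The joint eigenspaces of these matrices are the ranges of the projections $p_\sigma(\theta)$ with $f_\sigma(\theta)=\theta_{x+e_1}$. So the state is $\xi_c$ for some configuration $c$. Finally, every character extends to a state.
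\end{proof}

The clock Hamiltonian has the terms
\begin{equation}\label{eq:clock}
E_x=|T_x-T_{x+e_2}|+\mathsf O_x+1_{\{x_1=0\}}\,|T_x-z(s)|^2\in\mD .
\end{equation}
We regard them as functions of the configuration, and we call the first summand a wall term and the last a field term. All $E_x$ vanish on the configuration $c(s)$ given by $\theta_x=q^{x_1}s$ and $\sigma_x=+$. Call a configuration \emph{minimal} if no change at finitely many sites lowers $\sum_xE_x$. Such a change affects only finitely many terms.

\begin{lemma}\label{lem:classical}
The only minimal configuration is $c(s)$. Every change of $c(s)$ at finitely many sites costs at least $4/q$.
\end{lemma}
\begin{proof}
Let $c$ be minimal, and suppose that $\sigma_x=-$. Replace $(\theta_x,-)$ by $(\theta_x',+)$, where $q\theta'_x=\theta_{x+e_1}$ and $|\theta_x'-\theta_x|\le1/(2q)$. To the left of $x$, keep the signs and take the nearest admissible angles. The changes shrink by a factor $q$ per site, so they add up to at most $1/q$. The wall and field terms increase by at most $8\pi/q<1$, while $\mathsf O_x$ drops by one. This is impossible, so all signs are $+$.

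Row $j$ is now determined by $\vartheta_j=\theta_{(0,j)}$. Adding elements of the dense subgroup $\Gamma=\Z[1/q]/\Z$ to finitely many $\vartheta_j$ changes only finitely many sites. Put $\eta_j=\vartheta_j-\vartheta_{j+1}$. The energy is formally $\sum_j(\mW(\eta_j)+u(\vartheta_j))$, where
\[
\mW(\eta)=\sum_{i\ge0}|z(q^i\eta)-1|,\qquad u(\vartheta)=|z(\vartheta)-z(s)|^2 .
\]
The function $\mW$ is subadditive. It is finite exactly on $\Gamma$, because $q^i\eta\to0$ in $\T$ forces $q^i\eta=0$ eventually.

Suppose that $\eta_j\notin\Gamma$. Choose $\gamma\in q^{-N}\Z$ with $|\eta_j+\gamma|\le q^{-N}$, and add it to $\vartheta_0,\dots,\vartheta_j$. The field terms increase by at most $4(j+1)$. Among the wall terms, only the first $N$ terms of $\mW(\eta_j)$ change. Their new sum is at most $2\pi$, while their old sum diverges as $N\to\infty$. This contradicts minimality, so all $\eta_j$ lie in $\Gamma$.

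For $i\le l$ we may therefore replace $\vartheta_0,\dots,\vartheta_l$ by $\vartheta_i$. Minimality and the inequality $\mW(\vartheta_i-\vartheta_{l+1})\le\sum_{j=i}^l\mW(\eta_j)$ give
\[
\sum_{j<i}\mW(\eta_j)+\sum_{j\le l}u(\vartheta_j)\le(l+1)\,u(\vartheta_i).
\]
Choosing $i$ to minimize $u(\vartheta_i)$ shows that $u(\vartheta_0)=\dots=u(\vartheta_l)$. Choosing $i=l$ then shows that $\eta_j=0$ for $j<l$. So all $\vartheta_j$ equal one angle $\vartheta$.

If $\vartheta\ne s$, pick $\gamma\in\Gamma$ with $u(\vartheta+\gamma)<u(\vartheta)$, and add it to $\vartheta_0,\dots,\vartheta_l$. This costs $\mW(\gamma)$ and gains an amount proportional to $l+1$, which is impossible for large $l$. Hence $c=c(s)$.

For the second claim, let $x$ be the last changed site. Then $\theta_{x+e_1}$ and $\theta_{x+e_2}$ are unchanged. So either $\sigma_x=-$, or $\theta_x-\theta_{x+e_2}$ is a nonzero multiple of $1/q$. In both cases $E_x\ge2\sin(\pi/q)\ge4/q$.
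\end{proof}

\paragraph{The code patches.} For $m\in\N_0$ let $\Sigma_m=[2^m,2^{m+1})\times[0,2^m)$. Each $v\in\Sigma_m$ carries two qubits $(v,1)$ and $(v,2)$, which we view as the edges from $v$ to $v+e_1$ and $v+e_2$. In terms of Pauli matrices, put
\[
\mathsf A_v=X_{v,1}X_{v,2}X_{v-e_1,1}X_{v-e_2,2},\qquad\mathsf B_v=Z_{v,1}Z_{v,2}Z_{v+e_1,2}Z_{v+e_2,1},
\]
omitting factors at sites outside $\Sigma_m$. Choose smooth functions $a:\T\to[0,\pi/4]$ and $\chi_0,\chi_1:\T\to[0,1]$ with
\begin{align*}
a&=\tfrac\pi4\ \text{ for }|\theta|\le\tfrac1{3q},&\chi_1&=1\ \text{ for }|\theta|\le\tfrac1{4q},&\chi_1&=0\ \text{ for }|\theta|\ge\tfrac1{3q},\\
a&=0\ \text{ for }|\theta|\ge\tfrac2{3q},&\chi_0&=1\ \text{ for }|\theta|\ge\tfrac3{4q},&\chi_0&=0\ \text{ for }|\theta|\le\tfrac2{3q}.
\end{align*}
Writing $a_v=a(T_v)$, define
\begin{align*}
C_v={}&(1-\mathsf B_v)+\chi_1(T_v)\,(1-\mathsf A_v)+\chi_0(T_v)\chi_0(T_{v+e_2})\,(1-Z_{v,2})\\
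&+\chi_0(T_{v+e_1})\,\big(1-\cos(2a_v)Z_{v,1}-\sin(2a_v)\mathsf A_v\big).
\end{align*}
Set $C_x=0$ outside the patches. All four summands are nonnegative, since $\mathsf A_v$ and $Z_{v,1}$ anticommute. For a configuration $c$, we obtain an operator $C_v(c)$ on the qubits by evaluating the elements of $\mD$ at $c$.

\begin{lemma}\label{lem:patch}
For every configuration $c$, the operator $\sum_{v\in\Sigma_m}C_v(c)$ has a nonzero kernel. For $c=c(s)$, the kernel is one-dimensional and the rest of the spectrum lies in $[2,\infty)$.
\end{lemma}
\begin{proof}
The $\mathsf B_v$ commute with all terms, so the energy is at least $2$ unless all $\mathsf B_v=1$. They are independent, so this subspace has dimension $2^{|\Sigma_m|}$. It has a basis labelled by $\varphi\in\{0,1\}^{\Sigma_m}$, in which the edge $(v,i)$ has the value $\varphi_v+\varphi_{v+e_i}\bmod2$, with $\varphi=0$ outside $\Sigma_m$. This identifies it with $(\C^2)^{\otimes\Sigma_m}$. There $\mathsf A_v$ acts as $X_v$ and $Z_{v,i}$ acts as $Z_vZ_{v+e_i}$, where $Z_u=1$ for $u\notin\Sigma_m$.

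Consider the product vector
\begin{equation}\label{eq:patchvector}
\bigotimes_{v\in\Sigma_m}\big(\cos a_v\ket0+\sin a_v\ket1\big).
\end{equation}
If $\chi_1(\theta_v)\ne0$, then $a_v=\pi/4$. If $\chi_0(\theta_u)\ne0$, then $a_u=0$. So every summand of every $C_v(c)$ annihilates this vector.

For $c=c(s)$, one of the three weights in $C_v$ equals one. Indeed, $\theta_{v+e_2}=\theta_v$, and $\frac1{4q}\le|\theta_v|\le\frac3{4q}$ implies $|\theta_{v+e_1}|\ge\frac14$. Define $Q_v$ and $P_{>v}$ relative to \eqref{eq:patchvector}. The summand with weight one commutes with $P_{>v}$ and equals $2Q_v$ on its range. Hence $C_v\ge2Q_vP_{>v}$, and \eqref{eq:last} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $h_x=E_x+C_x$. These operators are uniformly bounded, and they are approximated on $B_k(x)$ with an error $O(\e^{-ck})$, uniformly in $x$. For the wall term this uses $\norm{\,|X|-|Y|\,}\le\norm{X^*X-Y^*Y}^{1/2}$. Telescoping $h_x$ with the maps $\E_{B_k(x)}$ gives an exponentially decaying interaction $H_s$ with $\mL_{H_s}=\sum_x[h_x,\cdot\,]$ on $\mA_\infty$. It depends on $s$ only through the field terms, so it has the stated form.

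Let $\w_s$ be the product of $\xi_{c(s)}$ and the kernel vectors \eqref{eq:patchvector} for $c(s)$. Its restriction to $B_R$ is a smooth function of the angles $q^is$ with $i<2R$, with derivatives bounded polynomially in $R$. This gives (b).

\emph{Proof of (a).} Let $\Lambda=[0,2^m)^2$. Each patch lies inside or outside $\Lambda$. The generators $T_x,\mathsf O_x$ with $x\notin\Lambda$ are supported outside $\Lambda$. They generate an algebra $C(\mathcal Y)$, where $\mathcal Y$ is the space of configurations outside $\Lambda$. Let $\mB=C(\mathcal Y,\mA_\Lambda)$ be the algebra generated by $C(\mathcal Y)$ and the spin algebra $\mA_\Lambda$. Then $H_\Lambda=\sum_{x\in\Lambda}h_x$ lies in $\mB$, and all other $h_x$ commute with $\mB$. As $\mL_{H_s}$ is closed, it equals $[H_\Lambda,\cdot\,]$ on $\mB$.

Write $H_\Lambda=E_\Lambda+C_\Lambda$ for the clock and patch parts. For $y\in\mathcal Y$, the extensions $c$ of $y$ label an orthonormal product basis of the clocks in $\Lambda$. In this basis $H_\Lambda(y)$ is block diagonal, with blocks $E_\Lambda(c)+C_\Lambda(c)$. By Lemma~\ref{lem:patch}, its lowest eigenvalue is $E_{\min}(y)=\min_cE_\Lambda(c)$.

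Suppose that $y$ is the restriction of $c(s)$. By Lemmas~\ref{lem:classical} and~\ref{lem:patch}, $H_\Lambda(y)$ then has a one-dimensional kernel, spanned by the vector $\psi$ that represents $\w_s$ on $\Lambda$, and a gap of at least $4/q$. For $A\in\mA_\Lambda$ we have $\w_s(A^*\mL_{H_s}A)=\langle A\psi,H_\Lambda(y)A\psi\rangle$. Since $m$ is arbitrary, $\w_s$ satisfies \eqref{eq:gap} with $g=4/q$.

Now let $\phi$ be any ground state. Apply the ground state inequality to $A=f\otimes\ket u\bra{u'}$, with real $f\in C(\mathcal Y)$ and a unit vector $u$, and sum over $u'$ in an orthonormal basis. This gives
\[
\phi(f^2H_\Lambda)\le\phi\big(f^2\langle u,H_\Lambda u\rangle\big).
\]
Given $\eps>0$, choose a finite partition of unity $\sum_if_i^2=1$ on $\mathcal Y$ and unit vectors $u_i$ with $\langle u_i,H_\Lambda(y)u_i\rangle\le E_{\min}(y)+\eps$ on the support of $f_i$. Summing over $i$ and letting $\eps\to0$ yields $\phi(H_\Lambda-E_{\min})\le0$. Both $E_\Lambda-E_{\min}$ and $C_\Lambda$ are nonnegative, so both have expectation zero.

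This holds for every $m$. So the measure that $\phi$ induces on the configurations is concentrated on minimal ones, that is, on $c(s)$. By Lemma~\ref{lem:masa}, the clocks are in the pure state $\xi_{c(s)}$. Then $\phi(C_\Lambda)=0$ and Lemma~\ref{lem:patch} give $\phi=\w_s$.

\emph{Proof of (c).} For $s_1=1/(q-1)$, all $\theta_x$ equal $s_1$ and all $a_v$ vanish. So $\w_{s_1}$ is a pure product state. Let $Q_x$ be the complement of its on-site support projection at $x$. For $s=0$, all $a_v$ equal $\pi/4$, and each patch is in the toric code state $\mathsf A_v=\mathsf B_v=1$. We finish with a string and loop argument in the spirit of \cite{BHV}.

Suppose that $\w_0=\w_{s_1}\circ\tau$. By Proposition~\ref{prop:quoted}(2), for every $\nu$ the maps $\tau^{\pm1}$ send normalized on-site operators at $x$ to within $O(r^{-\nu})$ of $\mA_{B_r(x)}$, uniformly in $x$. Let $r$ be large, and choose a site $u$ in a patch at distance more than $6r$ from its boundary.

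Let $S_1$ and $S_2$ be the products of the $Z$ operators along the straight paths of edges from $u$ to the right and to the top boundary of the patch. Both act as $Z_u$ on the subspace where all $\mathsf B_v=1$. So they define the same state $\w'=\w_0(S_i\cdot S_i)$. A ball $B_r(x)$ with $\norm{x-u}>r$ misses one of the two paths. Hence $\w'=\w_0$ on every such ball.

Let $Y=\{x:3r\le\norm{x-u}\le6r\}$. For $x\in Y$ we obtain
\[
\w'(\tau^{-1}Q_x)=\w_0(\tau^{-1}Q_x)+O(r^{-\nu})=O(r^{-\nu}).
\]
Thus $\w'\circ\tau^{-1}$ gives weight $1-O(r^{d-\nu})$ to the minimal projection $\prod_{x\in Y}(1-Q_x)$ of $\mA_Y$. It therefore differs from $\w_{s_1}$ on $\mA_Y$ by $O(r^{(d-\nu)/2})$ in norm.

Let $\mathsf L$ be the product of the $\mathsf A_v$ with $\norm{v-u}\le4r$. It is a product of $O(r)$ operators $X$ at distance $4r$ or $4r+1$ from $u$. So $\tau\mathsf L$ is within $O(r^{1-\nu})$ of $\mA_Y$. But $S_1$ anticommutes with $\mathsf L$, so that
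\[
\w_{s_1}(\tau\mathsf L)=\w_0(\mathsf L)=1,\qquad(\w'\circ\tau^{-1})(\tau\mathsf L)=\w'(\mathsf L)=-1 .
\]
For $\nu>d$ and large $r$ this is a contradiction.
\end{proof}

\appendix
\section{Technical Lemmas}

\begin{lemma}\label{lem:tails}
Assume (i). For each $\nu$ there is $C_\nu$ such that for all $s\in I$, $r,\ell\in\N$ and $A\in\mA_{B_r}$,
\[
\norm{(1-\E_{r+\ell})A\D s}\le C_\nu\,r^d\,\ell^{-\nu}\norm A .
\]
\end{lemma}
\begin{proof}
Write $\mA=\mA_{B_{r+\ell}}\otimes\mathcal C$, where $\mathcal C$ is the relative commutant. Then $\E_{r+\ell}$ is the normalized partial trace, so it is a pointwise limit of averages over conjugations by unitaries $U\in\mathcal C$. Hence
\[
\norm{(1-\E_{r+\ell})X}\le\sup_U\norm{[X,U]}\le2\norm{X-X'}\qquad\text{for }X\in\mA,\ X'\in\mA_{B_{r+\ell}} .
\]
Let $\tau=\tau^s_t$, fix $U$, and put $U'=\tau^{-1}U$. For a Majorana operator $\gamma$ at $x\in B_r$, take $X=\tau\gamma$ and $X'=\E_{B_\ell(x)}\tau\gamma$. Proposition~\ref{prop:quoted}(2) gives
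\[
\norm{\gamma U'\gamma-U'}=\norm{[\tau\gamma,U]}\le2b_\nu(|t|)\,\ell^{-\nu}.
\]
Average $U'$ over conjugation by all products of the $2n|B_r|$ Majorana operators in $B_r$. The result $U''$ commutes with $\mA_{B_r}$ and satisfies $\norm{U'-U''}\le4n|B_r|\,b_\nu(|t|)\,\ell^{-\nu}$. Therefore
\[
\norm{[\tau A,U]}=\norm{[A,U'-U'']}\le8n|B_r|\,b_\nu(|t|)\,\ell^{-\nu}\norm A .
\]
Take the supremum over $U$ and integrate against $w$.
\end{proof}

\begin{lemma}\label{lem:pump}
For all large $q$ there are smooth families $p_\pm(\theta)$, $\theta\in\T$, of rank-one projections on $\C^{2q}$ such that $\sum_{(\theta,\sigma):\,f_\sigma(\theta)=\eta}p_\sigma(\theta)=1$ for each $\eta\in\T$, and such that the function $\Psi$ in \eqref{eq:Psi} satisfies $\sum_k|k|\norm{\hat\Psi_k}\le1/2$.
\end{lemma}
\begin{proof}
Label the basis by $\Z/2q\Z$. Let $S_0$ swap $\ket{2i}$ with $\ket{2i+1}$, and let $S_1$ swap $\ket{2i+1}$ with $\ket{2i+2}$, for all $i$. Fix a smooth function $\chi$ that equals $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$. For $t\in[0,1]$ put
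\[
U(t)=\exp\big(\tfrac{\ii\pi}2\chi(2t-1)(1-S_1)\big)\,\exp\big(\tfrac{\ii\pi}2\chi(2t)(1-S_0)\big).
\]
Then $U(1)=S_1S_0$ shifts even labels by $+2$ and odd labels by $-2$. Extend $U$ smoothly to $\R$ by $U(t+1)=U(t)U(1)$. The extension has period $q$.

Let $p_+(\theta)$ project onto $U(q\theta)\ket0$, and let $p_-(\theta)$ project onto $U(\frac12-q\theta)\ket1$. For $\eta=t\in[0,1]$, the solutions of $f_\sigma(\theta)=\eta$ are $\theta=(k/2+\sigma t)/q$, with $k$ even for $\sigma=+$ and $k$ odd for $\sigma=-$. The corresponding projection is the one onto $U(t)\ket k$. These projections sum to the identity.

It follows that $\Psi(t)=U(t)M(t)U(t)^*$, where $M(t)$ is diagonal with entries $z((k/2+(-1)^kt)/q)$. Write
\[
\Psi(t)-M(0)=[U(t),M(0)]\,U(t)^*+U(t)\big(M(t)-M(0)\big)U(t)^* .
\]
We have $\norm{[S_j,M(0)]}=O(1/q)$, and the derivatives of $U$ on $[0,1]$ are bounded independently of $q$. So the right side has $C^3$ norm $O(1/q)$. Since $\Psi$ is smooth and periodic, $\norm{\hat\Psi_k}\le C/(q|k|^3)$ for $k\ne0$. The claim follows for large $q$.
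\end{proof}

\begin{thebibliography}{99}
\bibitem{Abr} N. Abrahamsen. Sharp implications of AGSPs for degenerate ground spaces. arXiv:2003.08406.
\bibitem{AKLV} I. Arad, A. Kitaev, Z. Landau, U. Vazirani. An area law and sub-exponential algorithm for 1D systems. arXiv:1301.1162.
\bibitem{ALV} I. Arad, Z. Landau, U. Vazirani. An improved 1D area law for frustration-free systems. arXiv:1111.2970.
\bibitem{BMNS} S. Bachmann, S. Michalakis, B. Nachtergaele, R. Sims. Automorphic equivalence within gapped phases of quantum lattice systems. \emph{Commun. Math. Phys.} 309, 835--871 (2012).
\bibitem{Bang} T. Bang. A solution of the ``plank problem''. \emph{Proc. Amer. Math. Soc.} 2, 990--993 (1951).
\bibitem{BTW} L. Becker, S. Teufel, M. Wesle. Automorphic equivalence within gapped phases of infinitely extended fermion systems. arXiv:2507.13321.
\bibitem{Berg} I. D. Berg. On approximation of normal operators by weighted shifts. \emph{Michigan Math. J.} 21, 377--383 (1975).
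\bibitem{Bla} B. Blackadar. Symmetries of the CAR algebra. \emph{Ann. of Math.} 131, 589--623 (1990).
\bibitem{BHV} S. Bravyi, M. B. Hastings, F. Verstraete. Lieb--Robinson bounds and the generation of correlations and topological quantum order. \emph{Phys. Rev. Lett.} 97, 050401 (2006).
\bibitem{CZL} B.-T. Chen, Z. Zhou, B. Lian. Translationally covariant modulated symmetries: classification and Goldstone. arXiv:2606.07952.
\bibitem{DFC} W. De Roeck, M. Fraas, B. de O. Carvalho. Pure gapped ground states of spin chains are short-range entangled. arXiv:2511.14699.
\bibitem{HW} M. B. Hastings, X.-G. Wen. Quasiadiabatic continuation of quantum states: the stability of topological ground-state degeneracy and emergent gauge invariance. \emph{Phys. Rev. B} 72, 045141 (2005).
\bibitem{Kit} A. Kitaev. Fault-tolerant quantum computation by anyons. \emph{Ann. Phys.} 303, 2--30 (2003).
\bibitem{KS} T. Kuwahara, K. Saito. Area law of noncritical ground states in 1D long-range interacting systems. \emph{Nat. Commun.} 11, 4478 (2020).
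\bibitem{Li} K. Li. Local observable errors from truncating interaction tails in gapped quantum lattice systems. arXiv:2608.15576.
\bibitem{LYZZ} R. Liu, J. Yi, S. Zhou, L. Zou. Entanglement area law and Lieb--Schultz--Mattis theorem in long-range interacting systems, and symmetry-enforced long-range entanglement. arXiv:2405.14929.
\bibitem{MO} A. Moon, Y. Ogata. Automorphic equivalence within gapped phases in the bulk. \emph{J. Funct. Anal.} 278, 108422 (2020). arXiv:1906.05479.
\bibitem{PS} R. T. Powers, E. St\o rmer. Free states of the canonical anticommutation relations. \emph{Commun. Math. Phys.} 16, 1--33 (1970).
\end{thebibliography}

\end{document}
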